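\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\sl Towards a short proof: Frequency-preserving KAM persistence and
remaining regularity via the Hamilton--Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
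Tong and Li proved that an invariant torus with prescribed Diophantine frequency
persists in a nondegenerate Hamiltonian system whose highest derivatives satisfy
only a Dini type condition. They also determined moduli of continuity for the
torus and for the conjugation. We give a short, self-contained proof of both
parts of their theorem, under slightly weaker hypotheses. The unknowns are the
closed one-form whose graph is the torus and the inverse of the conjugation.
They solve two first order equations on a fixed torus, and we obtain them as sums
of explicit corrections, one for each smoothing scale. No analytic KAM theorem
and no symplectic change of variables is used.
\end{abstract}

\tableofcontents

\section{Introduction}

KAM theory goes back to Kolmogorov \cite{Kol}, Arnold \cite{Arn} and Moser
\cite{Mos62}. Its basic assertion is that a nondegenerate invariant torus of a
Hamiltonian system with $n$ degrees of freedom survives small perturbations,
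provided its frequency $\omega\in\R^n$ is Diophantine:
\begin{equation}\label{dio}
 |j\cdot\omega|\ge\alpha_*|j|_1^{-\tau}\qquad\text{for all }0\ne j\in\Z^n .
\end{equation}
Here $\alpha_*>0$, $\tau\ge n-1$ and $|j|_1=|j_1|+\dots+|j_n|$.

How smooth the Hamiltonian has to be is an old question. Following Moser
\cite{Mos70} and P\"oschel \cite{Po80}, Salamon \cite{Sal} showed that $C^\ell$
with $\ell>2\tau+2$ is enough. Bounemoura \cite{Bou} and Koudjinan \cite{Kou}
obtained sets of tori of positive measure under similar assumptions. In the
opposite direction, Cheng and Wang \cite{CW} destroyed a given torus by
perturbations that are small in $C^{2n-\epsilon}$. For $\tau=n-1$ and an analytic
integrable part, Albrecht \cite{Alb} replaced the H\"older condition by a Dini
condition, and Paulusch \cite{Pau1,Pau2} has recently shown that the resulting
torus is of class $C^n$. The theorem of Tong and Li \cite[Main Theorem]{TL} covers
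every $\tau>n-1$ under a Dini type condition. It needs no integrable part, and it
gives explicit moduli of continuity for the torus and the conjugation.

The proofs in \cite{Sal,TL,Pau1,Pau2} consist of two nested iterations. The inner
one composes infinitely many symplectic maps and yields a quantitative analytic
KAM theorem, which \cite{TL} quotes from \cite{Sal}. The outer one applies that
theorem to a sequence of analytic approximations of the Hamiltonian and composes
the resulting maps again. The regularity of the torus as a graph is then
recovered from the composed maps. This suggests three questions.
\begin{itemize}
\item \textit{Can the analytic KAM theorem be avoided at the Dini threshold?}
\item \textit{Can the symplectic maps be avoided without losing derivatives?}
\item \textit{Can the graph of the torus be constructed directly?}
\end{itemize}

One choice of unknowns answers all three. We look for the torus as the graph
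$y=w(x)$ of a closed one-form, together with the map $\phi$ that straightens the
flow on it. The equations are
\begin{equation}\label{HJ}
 H(x,w(x))=\mathrm{const},\qquad \phi_x(x)\,H_y(x,w(x))=\omega .
\end{equation}
The first does not contain $\phi$, and the second is \emph{linear} in $\phi$. So
$w$ and $\phi$ can be corrected by addition, in the original coordinates, and the
corrections of $\phi$, which are the large ones, never enter $H$. The new errors
are given by two short identities, \eqref{id1} and \eqref{id2}. We make one such
correction at each scale $r=64^{-\nu}\varepsilon$. Up to constants, it turns a
normalized error $\theta$ into $\theta^2+\delta(r)$, where $\delta(r)$ is the
normalized error of smoothing $H$ at scale $r$. The Dini condition says exactly
that these numbers $\delta(r)$ are summable. Thus there is no inner iteration, no
transformed Hamiltonian and no composition of infinitely many maps. The graph $w$
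comes as a series from which its regularity can be read off. The only analytic
tools are a smoothing lemma and a small divisor lemma, and both are proved here
in a few lines.

Many ingredients are classical. Solving two cohomological equations in turn and
using the twist to remove a mean value is Kolmogorov's idea \cite{Kol}. Analytic
smoothing is due to Moser \cite{Mos70}, and the sharp small divisor estimate to
R\"ussmann \cite{Ru75,Ru76}. The weights $r^{2\tau+2}$ and $r^{\tau+1}$ are those
of Salamon \cite{Sal}. Inverting a linearized operator only up to the current
error is Zehnder's device \cite{Zeh}. A closed one-form and a diffeomorphism of
the torus parametrize Kolmogorov's transformations, as in F\'ejoz \cite{Fej}, and
Newton's method for the Hamilton--Jacobi equation was used numerically by Warnock
and Ruth \cite{WR}. The closest precedents for taking one step per smoothing
scale are Bounemoura \cite{Bou}, for H\"older Hamiltonians with parameters, and
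P\"oschel \cite{Po21}, for vector fields on the torus. Both compose changes of
variables. Salamon and Zehnder \cite{SZ} and Alazard and Shao \cite{AS} avoid such
changes, but need considerably more than $2\tau+2$ derivatives. Our contribution
is the additive scheme for \eqref{HJ} and the observation that it reaches the
Dini threshold directly.

Section~\ref{S2} states the two tools and the Main Theorem, and Section~\ref{S3}
specializes the theorem to two families of moduli. The Main Theorem is proved in
Section~\ref{S4} and the special cases in Section~\ref{S5}. The Appendix proves
the two tools.

\section{Statement of results}\label{S2}

\subsection{Preliminaries on moduli of continuity and strips}

Vectors carry the maximum norm $|\cdot|$ and matrices the induced operator norm.
We write $a\cdot b=\sum a_ib_i$, also for complex vectors, and $\T^n=\R^n/\Z^n$.
\emph{Periodic} means of period $1$ in each angle variable. The Jacobian matrix
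of a map $f$ is $f_x$, while $H_x$ and $H_y$ are gradients, written as columns.

\begin{definition}
A \emph{modulus of continuity} is a continuous nondecreasing function
$\varpi:(0,1]\to(0,\infty)$ with $\varpi(0+)=0$ and
$\limsup_{t\to0}t/\varpi(t)<\infty$. It is \emph{weakly homogeneous} if
$\limsup_{t\to0}\varpi(t)/\varpi(at)<\infty$ for each $0<a<1$. The space
$C_{m,\varpi}$ consists of the $C^m$ functions with
\[
 \|f\|_\varpi:=\sum_{|\alpha|\le m}\Big(\sup|\partial^\alpha f|
 +\sup_{0<|z-\tilde z|\le1}
 \frac{|\partial^\alpha f(z)-\partial^\alpha f(\tilde z)|}{\varpi(|z-\tilde z|)}\Big)<\infty .
\]
\end{definition}

A modulus given on a shorter interval is continued as a constant. This changes
$\|f\|_\varpi$ by a bounded factor only.

Let $\Sigma_r=\{z\in\C^d:|\im z|<r\}$, where $d$ is clear from the context. We
write $|f|_r$ for the supremum of $|f|$ on $\Sigma_r$ and $|f|_0$ for its supremum
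on $\R^d$, and we put
$\osc_rf=\sup_{z,\tilde z\in\Sigma_r}|f(z)-f(\tilde z)|$. A function is
\emph{real analytic on} $\Sigma_r$ if it is holomorphic there and real on $\R^d$.
For such a function, Cauchy's estimate and the mean value inequality between
$\operatorname{Re}z$ and $z$ give
\begin{equation}\label{elem}
 |\partial^\alpha f|_s\le\alpha!\,(r-s)^{-|\alpha|}|f|_r\quad(0\le s<r),
 \qquad |\im f(z)|\le|f_z|_r\,|\im z| .
\end{equation}

\subsection{Jackson type approximation and small divisors}

Fix an even real function $\chi\in C_c^\infty(-1,1)$ equal to $1$ on
$[-\frac12,\frac12]$. For a bounded continuous $f:\R^d\to\R$ and $z\in\C^d$, put
\[
 S_rf(z)=r^{-d}\int_{\R^d}K\Big(\frac{z-t}{r}\Big)f(t)\dd t,\qquad
 K(z)=\prod_{i=1}^d\frac1{2\pi}\int_\R\chi(\zeta)e^{\mathrm{i}\zeta z_i}\dd\zeta .
\]
As a convolution, $S_r$ preserves periodicity and commutes with differentiation.
The following two lemmas are classical. They are proved in the Appendix.

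\begin{lemma}[Jackson, Bernstein]\label{smooth}
Let $0<r\le1$. With constants $C$ depending only on $d$ and $m$:
\begin{itemize}
\item[(i)] $S_rf$ is entire and real on $\R^d$, and $|S_rf|_{2r}\le C|f|_0$.
\item[(ii)] Let $g$ be a linear combination of a constant and of functions $S_sf$
with $s\ge r$, or the restriction of such a combination to a coordinate subspace.
Then $|g|_r\le C|g|_0$.
\item[(iii)] If $f\in C_{m,\varpi}(\R^d)$, then
$|S_rf-f|_0\le C\|f\|_\varpi\,r^m\varpi(r)$.
\end{itemize}
\end{lemma}

Let $D=\omega\cdot\partial_\xi$, where $\omega$ satisfies \eqref{dio}.

\begin{lemma}[R\"ussmann]\label{russ}
Let $0<r\le1$, and let $f$ be bounded, periodic and real analytic on $\Sigma_r$,
with mean value zero. Then $Dg=f$ has a periodic real analytic solution on
$\Sigma_{r/2}$ with $|g|_{r/2}\le Cr^{-\tau}|f|_r$, where $C=C(n,\tau,\alpha_*)$.
\end{lemma}

\subsection{Frequency-preserving KAM persistence and remaining regularity}

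Fix $n\ge2$, $\tau\ge n-1$, $k\in\N$, numbers $M,\alpha_*,\rho>0$ and a weakly
homogeneous modulus of continuity $\varpi$. We call these the \emph{data}. From now
on $C$ denotes constants that depend only on the data. Let $G\subset\R^n$ contain
the ball $\{|y|\le\rho\}$, and let $H:\T^n\times G\to\R$. The hypotheses are as
follows.
\begin{itemize}
\item[(H1)] Dini type condition: $H\in C_{k,\varpi}(\T^n\times G)$ and
$\displaystyle\int_0^1\frac{\varpi(t)}{t^{2\tau+3-k}}\dd t<\infty$.
\item[(H2)] Boundedness and nondegeneracy: $\|H\|_\varpi\le M$ and
$\big|\big(\int_{\T^n}H_{yy}(\xi,0)\dd\xi\big)^{-1}\big|\le M$.
\item[(H3)] Diophantine condition: $\omega\in\R^n$ satisfies \eqref{dio}.
\item[(H4)] Smallness: for some $0<\varepsilon\le\varepsilon^*$ and all $x\in\R^n$,
\[
 \Big|H(x,0)-\int_{\T^n}H(\xi,0)\dd\xi\Big|
 +\varepsilon^{\tau+1}|H_y(x,0)-\omega|\le M\varepsilon^k\varpi(\varepsilon).
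\]
\item[(H5)] Criticality: for $i=1,2$ and $\varphi_i(t)=t^{k-(3-i)\tau-1}\varpi(t)$,
the positive integer $k_i^*$ satisfies
\[
 \int_0^1\frac{\varphi_i(t)}{t^{k_i^*+1}}\dd t<\infty,\qquad
 \int_0^1\frac{\varphi_i(t)}{t^{k_i^*+2}}\dd t=\infty .
\]
\end{itemize}

Three comments relate these hypotheses to those of \cite{TL}.
\begin{itemize}
\item[(C1)] In \cite{TL} it is assumed in addition that $\tau>n-1$, that
$k\ge2\tau+2$, that $\varpi$ is semi separable, and that (H4) holds with
derivative terms added to its left side. We need none of this.
\item[(C2)] Since $t\le C\varpi(t)$, condition (H1) forces $k>2\tau+1\ge3$.
\item[(C3)] The ball in $G$ is implicit in \cite{TL}, where the proof takes place
on $|\operatorname{Re}y|\le\rho$. Also, $u$ below is unbounded, so its regularity
is expressed through $u-\id$.
\end{itemize}

\begin{theorem}[Main Theorem]\label{main}
There is $\varepsilon^*>0$, depending only on the data, with the following
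properties.

\smallskip\noindent
(Part I) Under (H1)--(H4) there are $C^1$ maps $u:\R^n\to\R^n$ and $v:\R^n\to G$
such that $u$ is a diffeomorphism, $u-\id$ and $v$ are periodic, and
\[
 Du=H_y(u,v),\qquad Dv=-H_x(u,v).
\]
(Part II) Suppose that (H5) holds as well. For $i=1,2$ and $\gamma>0$ there is
exactly one $L_i(\gamma)\in(0,\varepsilon)$ with
\begin{equation}\label{moduli}
 \gamma\int_{L_i(\gamma)}^\varepsilon\frac{\varphi_i(t)}{t^{k_i^*+2}}\dd t
 =\int_0^{L_i(\gamma)}\frac{\varphi_i(t)}{t^{k_i^*+1}}\dd t=:\varpi_i(\gamma),
\end{equation}
and $L_i(\gamma)\to0$ as $\gamma\to0$. The functions $\varpi_i$ are moduli of
continuity, and
\[
 u-\id\in C_{k_1^*,\varpi_1}(\R^n,\R^n),\qquad
 v\circ u^{-1}\in C_{k_2^*,\varpi_2}(\R^n,G).
\]
\end{theorem}

\begin{remark}\label{anyL}
Replace $L_i(\gamma)$ in \eqref{moduli} by any $L\in(0,\varepsilon)$. The left side
decreases in $L$ and the right side increases, so $\varpi_i(\gamma)$ lies between
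the two resulting numbers. Hence every choice of $L$ that makes the two sides
comparable, as in the formulation of \cite{TL}, gives a modulus equivalent to
$\varpi_i$.
\end{remark}

\section{Applications}\label{S3}

The H\"older case of \cite{Sal} and the logarithmic case of \cite{TL} follow from
the Main Theorem, now for all $\tau\ge n-1$. We write $[s]$ and $\{s\}$ for the
integer and fractional parts of $s$, and put $\mathfrak l(t)=\ln(e/t)$.

\begin{theorem}\label{appl}
Let $H\in C_{k,\varpi}(\T^n\times G)$ satisfy (H2)--(H4), with $k$ and $\varpi$ as
in (a) or (b). Then Part~I of Theorem~\ref{main} applies, and the solution has the
following regularity.
\begin{itemize}
\item[(a)] Let $k=[\ell]$ and $\varpi(t)=t^{\{\ell\}}$, where $\ell>2\tau+2$ and
none of $\ell$, $\ell-\tau$, $\ell-2\tau$ is an integer. Then
$u-\id\in C^{\ell-2\tau-1}$ and $v\circ u^{-1}\in C^{\ell-\tau-1}$.
\item[(b)] Let $k=[2\tau+2]$ and
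$\varpi(t)=t^{\{2\tau+2\}}\mathfrak l(t)^{-\lambda}$ with $\lambda>1$. Then the
first derivatives of $u$ have modulus $\mathfrak l(t)^{1-\lambda}$. The derivatives
of order $[\tau]+1$ of $v\circ u^{-1}$ have modulus $\mathfrak l(t)^{1-\lambda}$ if
$\tau\in\N$, and $t^{\{\tau\}}\mathfrak l(t)^{-\lambda}$ otherwise.
\end{itemize}
\end{theorem}

\section{Proof of Main Theorem \ref{main}}\label{S4}

Multiply $H$ by a fixed smooth function of $y$ that equals $1$ for $|y|\le\rho/2$
and is supported in $|y|<\rho$. Since $t\le C\varpi(t)$, the product belongs to
$C_{k,\varpi}(\R^{2n})$ and has norm at most $C$. We call it $H$ again. This is
harmless, because the torus will lie in $|y|<\rho/2$. For $0<r\le1$ put
\[
 H^r=S_rH,\qquad r'=r/64,\qquad \delta(r)=r^{k-2\tau-2}\varpi(r).
\]
Then $\varphi_1(r)=r\delta(r)$, $\varphi_2(r)=r^{\tau+1}\delta(r)$, and (H1) says
that $\int_0^1\delta(t)\dd t/t<\infty$. Weak homogeneity gives
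\begin{equation}\label{doubling}
 C^{-1}\delta(r)\le\delta(t)\le C\delta(r)\qquad(r'\le t\le r).
\end{equation}
Parts (i), (iii) and (ii) of Lemma~\ref{smooth}, applied to the derivatives of
$H$, give in turn, for $|\alpha|\le3$,
\begin{align}
 |\partial^\alpha H^r|_r&\le C,\label{A1}\\
 |\partial^\alpha(H^r-H)|_0&\le Cr^{k-|\alpha|}\varpi(r),\label{A2}\\
 |\partial^\alpha(H^{r'}-H^r)|_{r'}&\le Cr^{k-|\alpha|}\varpi(r).\label{A3}
\end{align}

\subsection{Frequency-preserving KAM persistence}

\noindent\textbf{Step 1: The linear equation.}
We first rewrite Lemma~\ref{russ} in the variable $x$. Part (a) below is standard;
compare \cite[Lemma 2.4]{Pau2}.

\begin{lemma}\label{transport}
Let $0<r\le1$, and let $\phi:\Sigma_r\to\C^n$ be real analytic, with $\phi-\id$
periodic and $|\phi_x-I|_r\le\frac12$. Put
\[
 X=\phi_x^{-1}\omega,\qquad \av f=\int_{\T^n}f\det\phi_x\dd x .
\]
\begin{itemize}
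\item[(a)] We have $|x-\tilde x|\le2|\phi(x)-\phi(\tilde x)|$ on $\Sigma_r$. There
is a real analytic map $u:\Sigma_{r/2}\to\Sigma_r$ with $\phi\circ u=\id$ and
$u-\id$ periodic. In particular, $\av f$ is the mean value of $f\circ u$.
\item[(b)] For every bounded periodic real analytic $f$ on $\Sigma_r$, scalar or
vector valued, there is a periodic real analytic $g$ on $\Sigma_{r/8}$ with
\[
 g_xX=\av f-f,\qquad |g|_{r/8}+r|g_x|_{r/8}\le Cr^{-\tau}|f-\av f|_r .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $\id-\phi$ is $\frac12$-Lipschitz, which gives the inequality. For
$\xi\in\Sigma_{r/2}$, the contraction $x\mapsto\xi+x-\phi(x)$ maps the closed set
$\{|\im x|\le2|\im\xi|\}$ into itself, by \eqref{elem}. Let $u(\xi)$ be its fixed
point, which is real if $\xi$ is real. Since $\phi$ is injective, $u-\id$ is
periodic, and $u$ is holomorphic by the inverse function theorem.

(b) Lemma~\ref{russ} solves $D\tilde g=\av f-f\circ u$ on $\Sigma_{r/4}$, with
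$|\tilde g|_{r/4}\le Cr^{-\tau}|f-\av f|_r$. By \eqref{elem},
$\phi(\Sigma_{r/6})\subset\Sigma_{r/4}$. On $\Sigma_{r/6}$ we therefore have
$u\circ\phi=\id$, and $g=\tilde g\circ\phi$ satisfies
$g_xX=(D\tilde g)\circ\phi=\av f-f$. Cauchy's estimate bounds $g_x$ on
$\Sigma_{r/8}$.
\end{proof}

\noindent\textbf{Step 2: One correction.}
Call a pair $(w,\phi)$ of real analytic maps $\Sigma_r\to\C^n$ \emph{admissible} if
$w$ and $\phi-\id$ are periodic and the matrix $w_x$ is symmetric. Its \emph{size}
and its \emph{error} in \eqref{HJ} are
\begin{align*}
 N_r(w,\phi)&=|w|_r+|w_x|_r+|\phi_x-I|_r,\\
 E_r(w,\phi)&=r^{-2\tau-2}\osc_rH^r(\cdot,w)
   +r^{-\tau-1}\big|\phi_xH^r_y(\cdot,w)-\omega\big|_r .
\end{align*}

\begin{lemma}\label{step}
There is $0<\kappa<\frac12\min(1,\rho)$, depending only on the data, with the
following property. Let $r,\theta\in(0,\kappa]$, and let $(w,\phi)$ be admissible
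on $\Sigma_r$ with $N_r(w,\phi)\le\kappa$ and $E_r(w,\phi)\le\theta$. Then there is
an admissible pair $(w+\hat w,\phi+\hat\phi)$ on $\Sigma_{r'}$ such that
\begin{gather}
 |\hat w|_{r'}+r|\hat w_x|_{r'}\le C\theta r^{\tau+1},\qquad
 |\hat\phi|_{r'}+r|\hat\phi_x|_{r'}\le C\theta r,\label{corr}\\
 E_{r'}(w+\hat w,\phi+\hat\phi)\le C\big(\theta^2+\delta(r)\big).\label{newerr}
\end{gather}
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $\kappa<\frac12$, which we shall decrease
twice. Let $X$ and $\av\cdot$ be as in Lemma~\ref{transport}, and write
\[
 A=\phi_x,\qquad a=H^r(\cdot,w),\qquad b=AH^r_y(\cdot,w)-\omega,\qquad
 Q=H^r_{yy}(\cdot,w).
\]
Then $|A|_r,|A^{-1}|_r\le2$, and
\[
 H^r_y(\cdot,w)=X+A^{-1}b,\qquad |a-\av a|_r\le\theta r^{2\tau+2},\qquad
 |b|_r\le\theta r^{\tau+1}.
\]
By \eqref{elem}, $(x,w(x))\in\Sigma_r$ for $x\in\Sigma_r$, so $|Q|_r\le C$ by
\eqref{A1}. For real $x$, \eqref{A1} and \eqref{A2} give
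$|Q(x)-H_{yy}(x,0)|\le C(|w|_0+r)\le C\kappa$. As $|A-I|_0\le\kappa$, the real matrix
$T=\av{AQA^\top}$ differs from $\int_{\T^n}H_{yy}(x,0)\dd x$ by at most $C\kappa$.
For small $\kappa$, (H2) therefore gives $|T^{-1}|\le2M$.

\emph{The corrections.} Lemma~\ref{transport} gives $\sigma$ with
$\sigma_xX=\av a-a$ and $|\nabla\sigma|_{r/8}\le C\theta r^{\tau+1}$. Put
\[
 c=-T^{-1}\av{b+AQ\nabla\sigma}\in\R^n,\qquad
 \hat w=\nabla(\sigma+c\cdot\phi)=\nabla\sigma+A^\top c .
\]
Then $\hat w$ is periodic, $\hat w_x$ is symmetric, and
$|\hat w|_{r/8}\le C\theta r^{\tau+1}$. The choice of $c$ makes
$\av{b+AQ\hat w}=0$. Apply Lemma~\ref{transport} to $b+AQ\hat w$, with $r/8$ in
place of $r$, and call the solution $\hat\phi$. On $\Sigma_{r'}$ we now have
\begin{equation}\label{lin}
 \hat w\cdot X=\av a-a+c\cdot\omega,\qquad \hat\phi_xX=-b-AQ\hat w .
\end{equation}
The bounds \eqref{corr} follow from that lemma and Cauchy's estimate for
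$\hat w_x$.

\emph{The new error.} For small $\kappa$ we have
$|w_x|_{r'}+|\hat w_x|_{r'}\le1$. By \eqref{elem}, the points
$(x,w(x)+t\hat w(x))$ with $x\in\Sigma_{r'}$ and $0\le t\le1$ then lie in
$\Sigma_{r'}$. Taylor's formula and \eqref{A1} give, on $\Sigma_{r'}$,
\[
 H^r(\cdot,w+\hat w)=a+\hat w\cdot(X+A^{-1}b)+R_1,\qquad
 H^r_y(\cdot,w+\hat w)=X+A^{-1}b+Q\hat w+R_2,
\]
with $|R_1|+|R_2|\le C|\hat w|^2\le C\theta^2r^{2\tau+2}$. Inserting \eqref{lin},
we obtain
\begin{align}
 H^r(\cdot,w+\hat w)-\big(\av a+c\cdot\omega\big)
   &=\hat w\cdot A^{-1}b+R_1,\label{id1}\\
 (A+\hat\phi_x)H^r_y(\cdot,w+\hat w)-\omega
   &=AR_2+\hat\phi_x\big(A^{-1}b+Q\hat w+R_2\big).\label{id2}
\end{align}
The right sides are bounded by $C\theta^2r^{2\tau+2}$ and $C\theta^2r^{\tau+1}$
respectively. By \eqref{A3}, replacing $H^r$ with $H^{r'}$ changes the left side of
\eqref{id1} by at most $Cr^k\varpi(r)=C\delta(r)r^{2\tau+2}$, and that of
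\eqref{id2} by at most $Cr^{k-1}\varpi(r)\le C\delta(r)r^{\tau+1}$. Since
$\av a+c\cdot\omega$ is a constant and $r=64r'$, this proves \eqref{newerr}.
\end{proof}

\noindent\textbf{Step 3: The induction.}
Put $r_\nu=64^{-\nu}\varepsilon$ and $\delta_\nu=\delta(r_\nu)$. By
\eqref{doubling} and (H1),
\begin{equation}\label{sum}
 \sum_{\nu\ge0}\delta_\nu\le C\int_0^\varepsilon\frac{\delta(t)}t\dd t
 \longrightarrow0\qquad(\varepsilon\to0).
\end{equation}
We start from $(w^0,\phi^0)=(0,\id)$. By (H4) and \eqref{A2}, for real $x$,
\[
 \Big|H^\varepsilon(x,0)-\int_{\T^n}H(\xi,0)\dd\xi\Big|
   \le C\delta_0\varepsilon^{2\tau+2},\qquad
 |H^\varepsilon_y(x,0)-\omega|\le C\delta_0\varepsilon^{\tau+1}.
\]
Lemma~\ref{smooth}(ii) extends these bounds to $\Sigma_\varepsilon$, so
$E_{r_0}(w^0,\phi^0)\le C\delta_0$.

Fix $C_1\ge1$, depending only on the data, so large that
$E_{r_0}(w^0,\phi^0)\le C_1\delta_0$, that $\delta_\nu\le C_1\delta_{\nu+1}$, that
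\eqref{newerr} holds with $C=C_1$, and that the correction \eqref{corr} increases
the size by at most $C_1\theta$. Put $\Lambda=2C_1^2$. Using \eqref{sum}, choose
$\varepsilon^*\le\kappa$ such that $\Lambda^2\sum_\nu\delta_\nu\le\kappa$ whenever
$\varepsilon\le\varepsilon^*$. We claim that there are admissible pairs
$(w^\nu,\phi^\nu)$ on $\Sigma_{r_\nu}$ with
\begin{equation}\label{ind}
 E_{r_\nu}(w^\nu,\phi^\nu)\le\Lambda\delta_\nu,\qquad
 N_{r_\nu}(w^\nu,\phi^\nu)\le C_1\Lambda\sum_{j<\nu}\delta_j\le\kappa .
\end{equation}
This holds for $\nu=0$. If it holds for $\nu$, then Lemma~\ref{step} applies with
$r=r_\nu$ and $\theta=\Lambda\delta_\nu\le\kappa$, and it defines the next pair.
The size grows by at most $C_1\Lambda\delta_\nu$. Since
$\theta^2\le\delta_\nu$, the new error is at most
$2C_1\delta_\nu\le\Lambda\delta_{\nu+1}$. This proves the claim.

\medskip\noindent\textbf{Step 4: The limit.}
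By \eqref{corr}, the increments of $w^\nu$ and $\phi^\nu$ have $C^1(\R^n)$ norm at
most $C\delta_\nu$. Hence $w^\nu\to w$ and $\phi^\nu-\id\to\phi-\id$ in
$C^1(\T^n)$. The matrix $w_x$ is symmetric, $|w|_0<\rho/2$, and
$|\phi_x-I|_0<\frac12$. By \eqref{A2}, $H^{r_\nu}\to H$ and
$H_y^{r_\nu}\to H_y$ uniformly on $\R^{2n}$, and by \eqref{ind} the errors tend to
zero. So $(w,\phi)$ solves \eqref{HJ}.

As $|\phi_x-I|_0<\frac12$, the map $\phi$ is a $C^1$ diffeomorphism of $\R^n$. Put
$u=\phi^{-1}$ and $v=w\circ u$. These maps are $C^1$, and $u-\id$ and $v$ are
periodic. The second equation in \eqref{HJ} gives
\[
 Du=\phi_x(u)^{-1}\omega=H_y(u,v).
\]
Differentiating the first gives $H_x+w_x^\top H_y=0$ on the graph of $w$. Since
$w_x$ is symmetric,
\[
 Dv=w_x(u)\,Du=w_x(u)^\top H_y(u,v)=-H_x(u,v).
\]
This proves Part I.

\subsection{Remaining regularity}

By \eqref{corr}, the graph $v\circ u^{-1}=w=\sum_\nu(w^{\nu+1}-w^\nu)$ satisfies
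\begin{equation}\label{wincr}
 |w^{\nu+1}-w^\nu|_{r_{\nu+1}}\le C\varphi_2(r_\nu).
\end{equation}
Let $u^\nu$ be the inverse of $\phi^\nu$ given by Lemma~\ref{transport}(a), so
that $u^0=\id$. For $\xi\in\Sigma_{r_{\nu+1}/2}$ put
$x=u^{\nu+1}(\xi)\in\Sigma_{r_{\nu+1}}$. The same lemma and \eqref{corr} give
\begin{equation}\label{uincr}
 |u^{\nu+1}(\xi)-u^\nu(\xi)|\le2|\phi^\nu(x)-\xi|
 =2|\phi^\nu(x)-\phi^{\nu+1}(x)|\le C\varphi_1(r_\nu).
\end{equation}
In the same way $|u-u^\nu|_0\le2|\phi^\nu-\phi|_0\to0$, so
$u-\id=\sum_\nu(u^{\nu+1}-u^\nu)$.

It remains to sum these series. This is the classical argument of Bernstein, used
also in \cite{Sal,TL,Pau2}. Let $f=u-\id$ if $i=1$ and $f=w$ if $i=2$, and write
$m=k_i^*$. By \eqref{wincr}, \eqref{uincr} and Cauchy's estimate, $f=\sum f_\nu$ with
\[
 |\partial^\alpha f_\nu|_0\le C\varphi_i(r_\nu)\,r_\nu^{-|\alpha|}
 \qquad(|\alpha|\le m+1).
\]
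For $0<L<\varepsilon$ put
\[
 P(L)=\int_0^L\frac{\varphi_i(t)}{t^{m+1}}\dd t,\qquad
 R(L)=\int_L^\varepsilon\frac{\varphi_i(t)}{t^{m+2}}\dd t .
\]
By \eqref{doubling} and (H5), $\sum_\nu\varphi_i(r_\nu)r_\nu^{-m}<\infty$, so
$f\in C^m(\T^n)$. Let $|\alpha|\le m$ and $\gamma=|x-\tilde x|$. We bound the
difference of each $\partial^\alpha f_\nu$ at $x$ and $\tilde x$ either by twice
its supremum or by the mean value inequality. Using \eqref{doubling} again, we get
for every $L$
\begin{align*}
 |\partial^\alpha f(x)-\partial^\alpha f(\tilde x)|
 &\le C\sum_\nu\frac{\varphi_i(r_\nu)}{r_\nu^m}\min\Big(1,\frac\gamma{r_\nu}\Big)\\
 &\le C\int_0^\varepsilon\frac{\varphi_i(t)}{t^{m+1}}\min\Big(1,\frac\gamma t\Big)\dd t
 \le C\big(P(L)+\gamma R(L)\big).
\end{align*}
The quotient $P/R$ is a continuous increasing bijection from $(0,\varepsilon)$ onto
$(0,\infty)$. Its inverse is the function $L_i$ of \eqref{moduli}, which is thus
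continuous, increasing, and tends to $0$ with $\gamma$. Consequently
$\varpi_i=P\circ L_i$ is continuous and increasing, $\varpi_i(0+)=0$, and
$\gamma/\varpi_i(\gamma)=1/R(L_i(\gamma))$ stays bounded as $\gamma\to0$. So
$\varpi_i$ is a modulus of continuity. Taking $L=L_i(\gamma)$ above gives
$f\in C_{m,\varpi_i}$. This proves Part II. \qed

\section{Proof of other results}\label{S5}

\begin{proof}[Proof of Theorem~\ref{appl}]
Put $\lambda=0$ in case (a). In both cases $\varpi$ is a weakly homogeneous
modulus, (H1) holds, and $\varphi_i(t)=t^{s_i}\mathfrak l(t)^{-\lambda}$. Here
$s_i=\ell-(3-i)\tau-1$ in case (a) and $s_i=1+(i-1)\tau$ in case (b). Thus (H5)
holds with $k_i^*=[s_i]$. Let $\beta=\{s_i\}$, which is positive in case (a). By
Remark~\ref{anyL} with $L=\gamma<\varepsilon$,
\[
 \varpi_i(\gamma)\le\int_0^\gamma t^{\beta-1}\mathfrak l(t)^{-\lambda}\dd t
 +\gamma\int_\gamma^1t^{\beta-2}\mathfrak l(t)^{-\lambda}\dd t .
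\]
Since $\mathfrak l(\gamma)\le\mathfrak l(t)(1+\ln(t/\gamma))$ for $\gamma\le t\le1$,
the second term is at most $C\gamma^\beta\mathfrak l(\gamma)^{-\lambda}$. The first
term obeys the same bound if $\beta>0$, and it equals
$\mathfrak l(\gamma)^{1-\lambda}/(\lambda-1)$ if $\beta=0$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{smooth}}

For $s\in\R^d$, the function $K(\cdot+\mathrm{i}s)$ is the inverse Fourier
transform of $e^{-s\cdot\zeta}\prod_i\chi(\zeta_i)$. It therefore decays faster than
any power, uniformly for bounded $s$. As $\chi$ is even and equals $1$ near $0$,
the kernel $K$ is real on $\R^d$, has integral $1$, and satisfies
$\int t^\alpha K(t)\dd t=0$ for $\alpha\ne0$.

(i) The decay allows differentiation under the integral, so $S_rf$ is entire. The
bound follows from
$S_rf(x+\mathrm{i}s)=\int K(t+\mathrm{i}s/r)f(x-rt)\dd t$.

(ii) The operator $S_r$ is a product of commuting convolutions in the single
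variables. For $s\ge r$ we have $\chi(r\zeta/2)\chi(s\zeta)=\chi(s\zeta)$, so
$S_sf$ is left fixed by each factor of $S_{r/2}$. The same is true of constants.
Hence $g=S_{r/2}g$, and (i) applies.

(iii) Let $p$ be the Taylor polynomial of $f$ of degree $m$ at $x$. By the moment
conditions,
\[
 S_rf(x)-f(x)=\int K(t)\big(f(x-rt)-p(x-rt)\big)\dd t .
\]
The segment from $x$ to $x-rt$ splits into at most $1+|t|$ pieces of length at most
$r$. Along it, the derivatives of $f$ of order $m$ thus vary by at most
$(1+|t|)\|f\|_\varpi\varpi(r)$. So the Taylor remainder is at most
$C(r|t|)^m(1+|t|)\|f\|_\varpi\varpi(r)$, and integration against $|K|$ gives the
claim. \qed

\subsection{Proof of Lemma~\ref{russ}}

The argument is R\"ussmann's \cite{Ru75,Ru76}. Write
$f=\sum_{j\ne0}f_je^{2\pi\mathrm{i}j\cdot\xi}$ and put
$g=\sum_{j\ne0}(2\pi\mathrm{i}\,j\cdot\omega)^{-1}f_je^{2\pi\mathrm{i}j\cdot\xi}$.
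Add Parseval's identities on the $2^n$ tori $\im\xi\in\{-s,s\}^n$ and let
$s\uparrow r$. This gives $\sum_j|f_j|^2e^{4\pi r|j|_1}\le2^n|f|_r^2$. By the
Cauchy--Schwarz inequality, the series for $g$ is majorized on $\Sigma_{r/2}$ by
\[
 \sum_{j\ne0}\frac{|f_j|e^{\pi r|j|_1}}{|j\cdot\omega|}
 \le2^{n/2}|f|_r\Big(\sum_{j\ne0}\frac{e^{-2\pi r|j|_1}}{|j\cdot\omega|^2}\Big)^{1/2}.
\]
By \eqref{dio}, the numbers $j\cdot\omega$ with $|j|_1\le N$, among them $0$, are
at mutual distance at least $h=\alpha_*(2N)^{-\tau}$. Hence
\[
 \sum_{0<|j|_1\le N}|j\cdot\omega|^{-2}\le2\sum_{l\ge1}(lh)^{-2}\le CN^{2\tau}.
\]
Grouping the indices according to $m-1<r|j|_1\le m$, we find
\[
 \sum_{j\ne0}\frac{e^{-2\pi r|j|_1}}{|j\cdot\omega|^2}
 \le C\sum_{m\ge1}e^{-2\pi(m-1)}(m/r)^{2\tau}\le Cr^{-2\tau}.
\]
So the series for $g$ converges uniformly on $\Sigma_{r/2}$ and obeys the stated
bound. Its sum is periodic and real analytic, and $Dg=f$. \qed

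\begin{thebibliography}{99}

\bibitem{AS} {\sc T.~Alazard, C.~Shao}, {\em KAM via standard fixed point
theorems}, arXiv:2312.13971.

\bibitem{Alb} {\sc J.~Albrecht}, {\em On the existence of invariant tori in
nearly-integrable Hamiltonian systems with finitely differentiable perturbations},
Regul. Chaotic Dyn., 12 (2007), pp.~281--320.

\bibitem{Arn} {\sc V.~I.~Arnold}, {\em Proof of a theorem of A.~N.~Kolmogorov on
the preservation of conditionally periodic motions under a small perturbation of
the Hamiltonian}, Uspehi Mat. Nauk, 18 (1963), pp.~13--40.

\bibitem{Bou} {\sc A.~Bounemoura}, {\em Positive measure of KAM tori for finitely
differentiable Hamiltonians}, J. \'Ec. polytech. Math., 7 (2020), pp.~1113--1132.

\bibitem{CW} {\sc C.-Q.~Cheng, L.~Wang}, {\em Destruction of Lagrangian torus for
positive definite Hamiltonian systems}, Geom. Funct. Anal., 23 (2013),
pp.~848--866.

\bibitem{Fej} {\sc J.~F\'ejoz}, {\em A proof of the invariant torus theorem of
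Kolmogorov}, arXiv:1102.0923.

\bibitem{Kol} {\sc A.~N.~Kolmogorov}, {\em On conservation of conditionally
periodic motions for a small change in Hamilton's function}, Dokl. Akad. Nauk SSSR,
98 (1954), pp.~527--530.

\bibitem{Kou} {\sc C.~E.~Koudjinan}, {\em A KAM theorem for finitely differentiable
Hamiltonian systems}, J. Differential Equations, 269 (2020), pp.~4720--4750.

\bibitem{Mos62} {\sc J.~Moser}, {\em On invariant curves of area-preserving
mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962),
pp.~1--20.

\bibitem{Mos70} {\sc J.~Moser}, {\em On the construction of almost periodic
solutions for ordinary differential equations}, Proc. Internat. Conf. on Functional
Analysis and Related Topics (Tokyo, 1969), 1970, pp.~60--67.

\bibitem{Pau1} {\sc J.~Paulusch}, {\em Differentiable invariant tori in nearly
integrable Hamiltonian systems with $C^{2n}$ perturbations satisfying a Dini
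condition}, arXiv:2611.37156.

\bibitem{Pau2} {\sc J.~Paulusch}, {\em Invariant Lagrangian tori of class $C^n$ in
nearly integrable Hamiltonian systems with $C^{2n}$ perturbations satisfying a Dini
condition}, arXiv:2612.03314.

\bibitem{Po80} {\sc J.~P\"oschel}, {\em \"Uber invariante Tori in differenzierbaren
Hamiltonschen Systemen}, Bonner Math. Schriften, 120 (1980).

\bibitem{Po21} {\sc J.~P\"oschel}, {\em KAM below $C^n$}, arXiv:2104.01866.

\bibitem{Ru75} {\sc H.~R\"ussmann}, {\em On optimal estimates for the solutions of
linear partial differential equations of first order with constant coefficients on
the torus}, Lecture Notes in Phys. 38, Springer, 1975, pp.~598--624.

\bibitem{Ru76} {\sc H.~R\"ussmann}, {\em Note on sums containing small divisors},
Comm. Pure Appl. Math., 29 (1976), pp.~755--758.

\bibitem{Sal} {\sc D.~A.~Salamon}, {\em The Kolmogorov--Arnold--Moser theorem},
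Math. Phys. Electron. J., 10 (2004), Paper 3.

\bibitem{SZ} {\sc D.~Salamon, E.~Zehnder}, {\em KAM theory in configuration space},
Comment. Math. Helv., 64 (1989), pp.~84--132.

\bibitem{TL} {\sc Z.~Tong, Y.~Li}, {\em Towards continuity: Universal
frequency-preserving KAM persistence and remaining regularity}, arXiv:2302.14361.

\bibitem{WR} {\sc R.~L.~Warnock, R.~D.~Ruth}, {\em Invariant tori through direct
solution of the Hamilton--Jacobi equation}, Phys. D, 26 (1987), pp.~1--36.

\bibitem{Zeh} {\sc E.~Zehnder}, {\em Generalized implicit function theorems with
applications to some small divisor problems. I}, Comm. Pure Appl. Math., 28 (1975),
pp.~91--140.

\end{thebibliography}
\end{document}
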